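# A short construction of non-autonomous Hamiltonian diffeomorphisms with roots of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunder and Serraille proved that $\mathbb Q$ embeds in the Hamiltonian group of every symplectic manifold so that no nontrivial element is autonomous. We give a short proof that uses only Darboux's theorem and calculus. The embedding is given by one formula: a radial twist flow is conjugated by a homeomorphism made of small disjoint half-turns.

## 1. Introduction

Let $(M,\omega)$ be a symplectic manifold of dimension $2d\ge 2$, not necessarily compact. Let $\mathrm{Ham}(M,\omega)$ be the group of time-one maps of smooth, compactly supported, time-dependent Hamiltonians. Let $\mathrm{Auto}(M,\omega)$ be the subset of *autonomous* maps, those generated by a time-independent Hamiltonian.

An autonomous map has roots of all orders. Polterovich and Shelukhin [PS] used this to obstruct autonomy. Mann and Shelukhin asked whether the converse holds (see [GS, §1.1]). Grunder and Serraille showed that it does not.

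**Theorem** ([GS, Theorem 1]). *For every $(M,\omega)$ there is an injective homomorphism $\Phi:\mathbb Q\to\mathrm{Ham}(M,\omega)$ with $\Phi(\mathbb Q)\cap\mathrm{Auto}(M,\omega)=\{\mathrm{id}\}$.*

### The previous proof

The only earlier proof I know is that of [GS]. It adapts the Anosov–Katok method [AK], in the form given by Le Roux and Seyfaddini [LRS], and has three parts.

1. Conjugacies and rotation numbers are chosen inductively. A diagonal argument makes the resulting flows converge in $C^\infty$ at all rational times.
2. The limits are shown to be Hamiltonian by Ono's solution of the flux conjecture [O].
3. Autonomy is excluded by an orbit that is dense in an open set. This requires multiple transitivity of Hamiltonian groups of quotient manifolds, control of $\varepsilon$-dense orbits through the induction, and a passage from $\varepsilon$-dense orbits to a dense one.

### What is new

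Section 2 proves the full theorem without any of these three parts.

1. There is no induction and no convergence argument for diffeomorphisms. All choices are made independently in disjoint spherical shells. The only estimate is the Weierstrass test for a series of functions.
2. Each $\Phi(q)$ is Hamiltonian because it is an explicit product of two autonomous maps.
3. Autonomy is excluded at a single point $p$. The map $\Phi(q)$ moves $p$, whereas a vector field $X$ generating it would satisfy $X(p)=-X(p)$.

The same proof gives three properties that are not in [GS].

**Complement.** *The homomorphism $\Phi$ can be chosen so that:*

1. *every $\Phi(q)$ is a product of two commuting autonomous maps;*
2. *for $q\neq0$, $\Phi(q)$ is not the time-one map of any $C^1$ flow $\mathbb R\times M\to M$, Hamiltonian or not;*
3. *$\Phi$ extends to a continuous flow that is conjugate, by a homeomorphism, to a smooth autonomous Hamiltonian flow.*

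Our maps have no orbit that is dense in an open set. So the auxiliary statement [GS, Proposition 1.2] is bypassed, not reproved.

### Credit for ideas

Conjugating by a map that commutes with a rational rotation, and then changing the angle slightly, is the basic move of Anosov and Katok [AK]. We make it once in each shell and never iterate it. Working in a Darboux ball, and using $n!$ to handle all roots together, follow [GS].

Flows that are smooth only at certain times were built on the half-line by Sergeraert [S] and Eynard [E], starting from vector fields with accumulating plateaux. Plateaux of frequencies appear in Hamiltonian dynamics in [EFK]. Non-smooth conjugacies between smooth Hamiltonian flows appear in [MS]. A rational rotation is combined with twists of small discs in [BK].

## 2. Proof of the theorem

By Darboux's theorem, after multiplying $\omega$ by a constant we may assume that $M$ contains the ball $\{|z|<3\}\subset\mathbb C^d$ with $\omega=\sum dx_j\wedge dy_j$. The rescaling changes neither $\mathrm{Ham}$ nor $\mathrm{Auto}$. The functions and maps we construct are compactly supported in this ball, and are extended to $M$ by zero or by the identity.

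Define $X_H$ by $\iota_{X_H}\omega=-dH$, and let $\phi_H^t$ be its flow. Put $R_s z=e^{2\pi i s}z$. We use three elementary facts.

**(a)** If $g$ is a symplectomorphism, then $g\phi_H^tg^{-1}=\phi^t_{H\circ g^{-1}}$.

**(b)** A *radial* function $H=f(\pi|z|^2)$ has the flow $z\mapsto R_{tf'(\pi|z|^2)}z$. Hence radial flows preserve $|z|$ and commute, and $\phi^t_{H+H'}=\phi^t_H\phi^t_{H'}$ for radial $H,H'$.

**(c)** If smooth functions $f_n$ are supported in a common compact set and $|c_n|\,\|f_n\|_{C^n}\le2^{-n}$, then $\sum c_nf_n$ is smooth and can be differentiated term by term.

### Step 1. A twist with rational plateaux

For $n\geq1$ consider the disjoint shells
$$V_n=\Big\{1+\tfrac1{n+1}<|z|<1+\tfrac1n\Big\},$$
and put $Z=M\setminus\bigcup_nV_n$. The shells accumulate on the unit sphere, which lies in $Z$.

Choose a radial function $H_n$, compactly supported in $V_n$, that equals $\pi|z|^2$ on a thinner open shell $U_n\subset V_n$. Choose also a radial function $H_0$, compactly supported in the ball, that equals $\pi|z|^2$ for $|z|\le2$.

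Pick **rational** numbers $a_n$ so close to $\sqrt2$ that (c) applies to
$$A=\sqrt2\,H_0+\sum_{n\ge1}(a_n-\sqrt2)H_n .$$
Then $\phi_A^t=R_{a_nt}$ on $U_n$, and $\phi_A^t=R_{\sqrt2\,t}$ on the unit sphere.

### Step 2. Half-turns

Fix a point $p$ on the unit sphere, and points $p_n\in U_n$ with $p_n\to p$. Since $a_n$ is rational, the orbit $P_n$ of $p_n$ under $R_{a_n/n!}$ is finite. Choose $\varepsilon_n\in(0,1/n)$ so that the closed balls of radius $\varepsilon_n$ centred at the points of $P_n$ are disjoint and lie in $U_n$.

By (b), there is a radial function whose time-one map $\tau_n$ satisfies $\tau_n(w)=-w$ near $0$ and $\tau_n(w)=w$ for $|w|\ge\varepsilon_n/2$. Perform this half-turn in each of the balls:
$$h_n(c+w)=c+\tau_n(w)\qquad(c\in P_n,\ |w|\le\varepsilon_n),$$
and let $h_n$ be the identity elsewhere. Then $h_n$ is a symplectomorphism compactly supported in $U_n$, with the following properties.

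**(P1)** *$h_n$ commutes with $\phi_A^{1/n!}$.*

Both maps preserve $U_n$, and $h_n$ is the identity outside $U_n$. On $U_n$, the map $\phi_A^{1/n!}$ is the linear map $R_{a_n/n!}$, which permutes $P_n$ and commutes with $\tau_n$.

**(P2)** *$h_n(z)=2p_n-z$ near $p_n$, and $h_n(z)=z$ near $R_{s_n}p_n$, for some sequence $s_n\to0$.*

The first statement holds by construction. For the second, take $s_n\in(0,\frac12)$ with $|R_{s_n}p_n-p_n|=\varepsilon_n$.

Let $h$ be the bijection of $M$ that equals $h_n$ on each $V_n$ and the identity on $Z$.

### Step 3. The homomorphism

Pick **irrational** numbers $b_n$ so small that (c) applies to both series
$$B=\sum_{n\ge1} b_nH_n,\qquad K=\sum_{n\ge1} b_n\,H_n\circ h_n^{-1}.$$
Define
$$\boxed{\ \Phi(t)=h\circ\phi^t_{A+B}\circ h^{-1}.\ }$$
This is a homomorphism from $\mathbb R$ to the group of bijections of $M$. It satisfies
$$\Phi(t)=h_nR_{(a_n+b_n)t}\,h_n^{-1}\ \text{ on }U_n,\qquad\qquad \Phi(t)p=R_{\sqrt2\,t}\,p. \tag{1}$$
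In particular, $\Phi(q)p\ne p$ for every rational $q\neq0$. So $\Phi$ is injective on $\mathbb Q$.

### Step 4. $\Phi(q)$ is Hamiltonian for every rational $q$

By (b),
$$\Phi(q)=(h\phi_A^qh^{-1})\circ(h\phi_B^qh^{-1}).$$
The maps $h$, $\phi_A^t$ and $\phi_B^t$ preserve $Z$ and each $V_n$. We can therefore identify the two factors on these sets separately.

Choose $N$ with $N!\,q\in\mathbb Z$, and let $g=h_1\cdots h_N$, a smooth symplectomorphism. Then
$$h\phi_A^qh^{-1}=g\phi_A^qg^{-1}.$$
Indeed, $h=g$ on $Z$ and on $V_1,\dots,V_N$. For $n>N$, the map $\phi^q_A$ is an integer power of $\phi_A^{1/n!}$, so by (P1) both sides equal $\phi_A^q$ on $V_n$.

Next,
$$h\phi_B^qh^{-1}=\phi_K^q.$$
On $V_n$ this follows from (a), because $K=B\circ h_n^{-1}$ there. On $Z$ both sides are the identity, because termwise differentiation gives $dB=dK=0$ there.

Using (a) once more, we obtain
$$\Phi(q)=\phi^q_{A\circ g^{-1}}\circ\phi^q_K. \tag{2}$$
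The functions $A\circ g^{-1}$ and $K$ are smooth and compactly supported. Hence $\Phi(q)\in\mathrm{Ham}(M,\omega)$.

### Step 5. $\Phi(q)$ is not autonomous for rational $q\ne0$

Suppose that $\Phi(q)=\psi^1$ for a $C^1$ flow $\psi^t$, for instance an autonomous Hamiltonian flow. The generating vector field $X$ is continuous. It is invariant under every $\psi^t$, and in particular under $\Phi(q)$.

Consider the pulled-back field
$$Y_n(z)=Dh_n(z)^{-1}X(h_n(z)).$$
By (1), it is invariant on $U_n$ under $R_\theta$, where $\theta=q(a_n+b_n)$. Thus
$$Y_n(R_sp_n)=R_sY_n(p_n)$$
for all $s\in\mathbb Z\theta+\mathbb Z$. Since $\theta$ is irrational, this set is dense in $\mathbb R$. By continuity the identity holds for every $s$.

Take $s=s_n$. By (P2), $Y_n(p_n)=-X(p_n)$ and $Y_n(R_{s_n}p_n)=X(R_{s_n}p_n)$. Therefore
$$X(R_{s_n}p_n)=-R_{s_n}X(p_n).$$
Letting $n\to\infty$ gives $X(p)=-X(p)$, so $X(p)=0$. Then $\frac{d}{dt}\psi^t(p)=D\psi^t(p)X(p)=0$, and so $\Phi(q)p=p$. This contradicts (1).

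Steps 3, 4 and 5 prove the theorem. $\qquad\blacksquare$

## 3. Further properties

Nothing in this section is needed for the theorem.

**Proof of the Complement.** The two factors in (2) are autonomous. They are the conjugates by $h$ of the commuting maps $\phi_A^q$ and $\phi_B^q$, so they commute. This proves the first statement. The second is what Step 5 shows.

For the third, note that $h_n$ and $h_n^{-1}$ move points by at most $2\varepsilon_n<2/n$. Hence $h_1\cdots h_N\to h$ and $(h_1\cdots h_N)^{-1}\to h^{-1}$ uniformly. So $h$ is a homeomorphism, and by definition it conjugates $\phi^t_{A+B}$ to $\Phi(t)$ for all real $t$. $\qquad\blacksquare$

Grunder and Serraille also observe that the homomorphism in the theorem can be made discontinuous [GS, Remark 1.5]. A small change in our construction gives this too.

**Variant.** *The homomorphism in the theorem can instead be chosen so that $\Phi(q)$ does not tend to the identity uniformly as $q\to0$.*

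**Proof.** Steps 3–5 use only that each $h_n$ is a symplectomorphism compactly supported in $U_n$ and satisfying (P1) and (P2).

Choose $\sigma_n\in(0,1/n)$ so small that the point $y_n=h_n(R_{\sigma_n}p_n)$ equals $2p_n-R_{\sigma_n}p_n$. Then $y_n\in U_n$, $|y_n|>|p_n|$ and $y_n\to p$. By (b), there is a radial function compactly supported in $U_n\cap\{|z|>|p_n|\}$ whose time-one map $\rho_n$ sends $y_n$ to $-y_n$.

The map $\rho_n$ commutes with $\phi_A^t$ and is the identity near the sphere through $p_n$. So $\rho_nh_n$ also satisfies (P1) and (P2). Carry out Steps 3–5 with $\rho_nh_n$ in place of $h_n$.

The bounds in (c) imply $a_n+b_n\to\sqrt2$. Hence $t_n=\sigma_n/(a_n+b_n)\to0$, and (1) gives $\Phi(t_n)p_n=-y_n\to-p$. For each $n$ the path $t\mapsto\Phi(t)p_n$ is continuous. So there are rationals $q_n\to0$ with $\Phi(q_n)p_n\to-p$, while $p_n\to p$. $\qquad\blacksquare$
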